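\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact constraints on two-dimensional states in semiconductors with inverted band structure: Alternation of spin branches, lower bound on resonant broadening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional (2D) states at an abrupt interface between an insulator and an inverted semiconductor are studied in the isotropic Kane model. The surface quantum well is an arbitrary monotonic one, and the heavy hole mass is arbitrary. The Hamiltonians of the two spin groups are shown to obey a two-sided operator inequality. It follows that outside the bulk continua the spin branches never cross and strictly alternate, $E_0^+<E_0^-<E_1^+<E_1^-<\cdots$, so the spin-orbit splitting is always smaller than the subband spacing. For states in resonance with the heavy hole band, the width $\Gamma$ and the splitting $\Delta$ satisfy $\Gamma\ge(3k/2q)\Delta>0$ to leading order in the in-plane quasimomentum $k$, where $q$ is the quasimomentum of the emitted hole. Equality holds for the Dirac interface state without band bending, so the constant $3/2$ is optimal.
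\end{abstract}

\maketitle

\section{Introduction}

In HgTe, $\alpha$-Sn and mercury-rich Hg$_{1-x}$Cd$_x$Te the $\Gamma_6$ band lies below the $\Gamma_8$ band, and the conduction band touches the heavy hole band. The surface of such a crystal binds carriers even when the bands are flat \cite{DK,VP}. Band bending adds further 2D subbands and affects them in two ways. The asymmetry of the well splits the subbands in spin, too strongly for the one-band description of Ref.~\cite{BR} to apply. In addition, a state that descends below the $\Gamma_8$ edge can decay into the heavy hole continuum.

Minkov, Germanenko, Larionova and Rut \cite{M} studied both effects by tunnelling spectroscopy. Depending on the strength of the well, they found the branch $0^+$ alone, the pair $0^+,0^-$, or the three branches $0^+,0^-,1^+$. They reproduced these spectra, and calculated the resonant widths, by integrating the Kane equations numerically for parabolic and self-consistent wells with the insulator model of Sobkowicz \cite{S}. The numerical work was continued in Refs.~\cite{LG,G03}, and a quasiclassical treatment was developed by Radantsev {\it et al.} \cite{Rad}.

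Interest in topological materials has since produced exact solutions for particular band profiles, mostly flat ones, in the Luttinger model \cite{KMH,Kib,GK} and in the Kane model with infinitely heavy holes \cite{Kri,KGK}. In Ref.~\cite{KGK} the hybridization of the Dirac state with holes of finite mass is discussed qualitatively. When the bulk has a gap, the mirror Chern number \cite{TFK} fixes the net signed number of branches crossing it, but not their order. To our knowledge, neither the order of the branches in a general well nor any general relation between their splitting and their broadening has been established.

The present article gives both, for every monotonic well and at finite heavy hole mass. The main step is an explicit unitary operator which turns the Hamiltonian of one spin group into that of the other plus a positive operator. Its ingredient, Eq.~(\ref{delay}), is a continuous form of Robinson's energy-delay theorem for all-pass filters \cite{Cl}. The construction is akin to the Darboux transformation \cite{NPS}, and a comparison of symmetry sectors has recently been used to order the levels of the Jahn-Teller and Rashba oscillators \cite{Iw}.

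The article proceeds as follows. Section~\ref{model} specifies the model, and Sec.~\ref{rel} derives the inequality between the two groups of states. It is applied to bound states in Sec.~\ref{split} and to resonant states in Sec.~\ref{res}. Section~\ref{disc} deals with the experiment, the split-off band and the limits of the results, and Sec.~\ref{concl} concludes.

\section{Theoretical model}
\label{model}

The insulator occupies $z<0$, and energy is counted from the bulk $\Gamma_8$ edge. The band edges are
\begin{equation}
(U_6,U_8)=\begin{cases}(D_c,\,-D_v), & z<0,\\ (E_g+V(z),\,V(z)), & z>0,\end{cases}
\end{equation}
with $E_g<0<D_c$. The potential energy $V$ is any nondecreasing function with $V(0)>-D_v$ and $V=0$ for $z\ge L$. Thus $U_8$ is nondecreasing on the whole line. The edge $U_6$ is nondecreasing apart from one downward step, of height $h=D_c-E_g-V(0)$, at $z=0$.

For $k>0$ the six-band Hamiltonian separates into two blocks, $\sigma=\pm$. Each acts on $\psi=(u,\Phi)$, where $u$ is the $\Gamma_6$ amplitude and $\Phi=(v,w)$ contains the $\Gamma_8$ amplitudes:
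\begin{equation}
H_\sigma=\begin{pmatrix}U_6 & a\,\mathbf d_\sigma^\dagger\\ a\,\mathbf d_\sigma & U_8-\mu(k^2-\partial^2)-\nu\,\mathbf d_\sigma\mathbf d_\sigma^\dagger\end{pmatrix},
\qquad
\mathbf d_\sigma=\begin{pmatrix}\partial+\sigma k/2\\ \sqrt3\,k/2\end{pmatrix}.
\label{H}
\end{equation}
Here $\partial=d/dz$, $a=\sqrt{2/3}\,P$, $\mu=\hbar^2(\gamma_1-2\gamma)/2m$ and $\nu=2\hbar^2\gamma/m$. Up to constant phases of the components, this is the Hamiltonian of Ref.~\cite{LG}, and for $\gamma=0$ it is Eq.~(5) of Ref.~\cite{M}. As in those works, $P$, $\gamma_1$ and $\gamma$ are the same in both media. We take either $\mu>0$, $\nu\ge0$, or $\mu=\nu=0$ (infinitely heavy holes). The operator $H_\sigma$ is a Hermitian Fourier multiplier plus a bounded potential, and is therefore self-adjoint.

With $F=au-\nu\,\mathbf d_\sigma^\dagger\Phi$, the Schr\"odinger equation reads
\begin{equation}
(E-U_6)u=a\,\mathbf d_\sigma^\dagger\Phi,\qquad
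\mathbf d_\sigma F=[E-U_8+\mu(k^2-\partial^2)]\Phi .
\label{Sch}
\end{equation}
Suppose that
\begin{equation}
(\mu+\nu)(E-\inf U_6)<a^2 .
\label{cond}
\end{equation}
This is a weak restriction, since $a^2/\mu\approx5.6$~eV for the parameters of Ref.~\cite{M}. For $\mu>0$ it allows $u$ and $v'$ to be expressed through $v$, $w$ and $F+\mu v'$. Equations (\ref{Sch}) then become a first-order system with bounded coefficients for $(v,\,F+\mu v',\,w,\,w')$. For $\mu=\nu=0$ and $E>0$ one eliminates $w$ and obtains such a system for $(u,v)$. In either case a solution that vanishes on an interval vanishes everywhere.

By the {\it gap} at given $k$ we mean the interval of energies that exceed $-\mu k^2$, lie below the conduction bands of both media, and satisfy Eq.~(\ref{cond}). The $\Gamma_8$ block of $H_\sigma$ is at most $-\mu k^2$, so the two lower bands of each medium lie below the gap. For $E$ in the gap the first-order system has no oscillating solutions at $z\to\pm\infty$. It is therefore Fredholm \cite{Pal}, and the gap contains only isolated levels.

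\section{Relation between the two groups of states}
\label{rel}

For $\kappa>0$ consider the unitary operator
\begin{equation}
b=(\partial-\kappa)(\partial+\kappa)^{-1}.
\end{equation}
Any square-integrable $f$ can be written as $f=g'+\kappa g$ with $g(s)=\int_{-\infty}^s e^{\kappa(z-s)}f(z)\,dz$. Then $bf=g'-\kappa g$, and $|bf|^2-|f|^2=-2\kappa(|g|^2)'$. Multiplying by a function $U$ of bounded variation and integrating by parts, we find
\begin{equation}
b^\dagger Ub-U=R[U]\equiv\int|\phi_s\rangle\langle\phi_s|\,dU(s),\qquad
\phi_s(z)=\sqrt{2\kappa}\,e^{\kappa(z-s)}\theta(s-z).
\label{delay}
\end{equation}
Reflection of $z$ gives $bUb^\dagger-U=-\tilde R[U]$, where $\tilde R$ is built in the same way from $\tilde\phi_s(z)=\phi_s(2s-z)$. The functions $\phi_s$ are normalized, so $R$ and $\tilde R$ are of trace class. They are nonnegative when $U$ is nondecreasing.

There are two orthonormal $\Gamma_8$ bases, with amplitudes $(x,y)$, in which $\sigma$ enters $\mathbf d_\sigma$ only through a factor $\partial+\sigma\kappa$ in the first component:
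\begin{align}
\kappa&=\tfrac k2: & x&=v, & y&=w, & \mathbf d_\sigma&=\bigl(\partial+\sigma\kappa,\ \tfrac{\sqrt3}{2}k\bigr)^T, \label{b1}\\
\kappa&=2k: & x&=\tfrac12(v+\sigma\sqrt3\,w), & y&=\tfrac12(\sqrt3\,v-\sigma w), & \mathbf d_\sigma&=\tfrac12\bigl(\partial+\sigma\kappa,\ \sqrt3\,\partial\bigr)^T. \label{b2}
\end{align}
Take either basis and put $T=\mathrm{diag}(1,b,1)$. Since $b(\partial+\kappa)=\partial-\kappa$, the operator $T$ carries $\mathbf d_+$ into $\mathbf d_-$. It therefore intertwines all the kinetic terms of Eq.~(\ref{H}). Define
\[
A=H_+,\qquad B=T^\dagger H_-T,\qquad C=bBb^\dagger ,
\]
where in the last expression $b$ acts on all three components. Both $B$ and $C$ are unitarily equivalent to $H_-$. They differ from $A$ only in the potential terms, and Eq.~(\ref{delay}) gives
\begin{align}
B&=A+R_1, & R_1&=\mathrm{diag}(0,R[U_8],0)\ge0, \label{BA}\\
C&=A-R_2+h\,\mathrm{diag}(|\tilde\phi_0\rangle\langle\tilde\phi_0|,0,0), & R_2&=\mathrm{diag}(\tilde R[V],0,\tilde R[U_8])\ge0. \label{CA}
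\end{align}
In $\tilde R[V]$ the integration runs over $s>0$. Thus, up to unitary equivalence, $H_-$ lies above $H_+$ and below $H_+$ plus an operator of rank one.

The operators are unbounded from below or have continuous spectrum beneath the levels of interest, so we count states with Krein's spectral shift function. We use the following standard facts (Ref.~\cite{Y}, Chap.~8). If $B-A$ is of trace class, there is a unique integrable real function $\xi(E;B,A)$ such that, for nonreal $\zeta$,
\begin{equation}
\mathrm{Tr}\,[(B-\zeta)^{-1}-(A-\zeta)^{-1}]=-\int\frac{\xi(E;B,A)\,dE}{(E-\zeta)^2}.
\label{Krein}
\end{equation}
It has these properties:

(i) It is unitarily invariant and additive, $\xi(B,A)=\xi(B,C)+\xi(C,A)$.

(ii) If $B-A$ has $r_+$ positive and $r_-$ negative eigenvalues, then $-r_-\le\xi\le r_+$.

(iii) Outside the essential spectrum it is integer valued. As $E$ grows, it rises by one at each level of $A$ and falls by one at each level of $B$, counted with multiplicity.

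(iv) One has $\pi\xi=\arg\det[1+(B-A)(A-E-i0)^{-1}]$, and the scattering matrix of the pair obeys $\det S=e^{-2\pi i\xi}$.

We write $\xi(E)=\xi(E;B,A)$. This is the excess of $+$ states over $-$ states below $E$. Equations (\ref{BA}) and (\ref{CA}) give $\xi\ge0$ and $\xi(C,A)\le1$, and it remains to find $\xi(B,C)$.

The unitary operator $Tb^\dagger$ identifies the pair $(B,C)$ with $(b^\dagger H_-b,H_-)$. Let $G=(H_--\zeta)^{-1}$, and let $G_S$ and $G_I$ be the resolvents of the homogeneous semiconductor and insulator. We show that
\begin{equation}
\mathrm{Tr}\,(b^\dagger Gb-G)=\int\rho(p)\,\mathrm{tr}\,[G_S(p)-G_I(p)]\,dp,\qquad
\rho(p)=\frac{\kappa/\pi}{\kappa^2+p^2},
\label{trace}
\end{equation}
where $p$ is the normal quasimomentum.

First add $\eta\,\partial^4$, with $\eta>0$, to all the Hamiltonians, and let $G_0$ be the resolvent for $V\equiv0$. The difference $G-G_0=-GVG_0$ is a product of two Hilbert-Schmidt operators, because $V$ has compact support. Next, with $U_S$ and $U_I$ the constant band edge matrices,
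\[
\theta(G_0-G_S)=\theta G_S(1-\theta)(U_S-U_I)G_0 .
\]
This operator has finite rank, since the kernel of $G_S$ at $z>0>z'$ is a finite sum of products of a function of $z$ and a function of $z'$. The same holds for $(1-\theta)(G_0-G_I)$. Hence $G=\theta G_S+(1-\theta)G_I$ up to a trace class operator, which contributes nothing to the left side of Eq.~(\ref{trace}). Now $b$ commutes with $G_S$ and $G_I$, and $b^\dagger\theta b-\theta=|\phi_0\rangle\langle\phi_0|$ on each component. The momentum distribution of $\phi_0$ is $\rho$, so Eq.~(\ref{trace}) follows for $\eta>0$.

As $\eta\to0$ the resolvents and their adjoints converge strongly, the Schwartz functions being a common core. The operator $b^\dagger Gb-G=-(b^\dagger Gb)\,\mathrm{diag}(R[U_6],R[U_8],R[U_8])\,G$ therefore converges in trace norm. The right side of Eq.~(\ref{trace}) converges by dominated convergence. This proves the formula.

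For each medium define
\begin{equation}
n_{S,I}(E)=\int\rho(p)\,\#\{\text{bulk bands below $E$ at }(k,p)\}\,dp .
\end{equation}
Comparison of Eqs.~(\ref{Krein}) and (\ref{trace}) shows that $\xi(B,C)=n_I-n_S$ up to a constant. The constant is zero, because $\xi$ is integrable and $n_{S,I}\to0$ as $E\to-\infty$. Additivity now gives the basic inequality, valid for almost every $E$ and for both values of $\kappa$:
\begin{equation}
\boxed{\;0\le\xi(E)\le1+n_I(E)-n_S(E).\;}
\label{main}
\end{equation}
The well does not enter the right-hand side.

\section{Spin-orbit splitting}
\label{split}

In the gap $n_I=n_S=2$, so $\xi$ takes only the values 0 and 1. We first relate it to subband numbers.

Raise $U_6$ everywhere by $t\ge0$. This leaves $R_1$ unchanged and keeps a given energy $E$ in the gap. Each level moves upward at the rate $\|u\|^2$. The rate is positive, since otherwise the level would be an eigenvalue of the $\Gamma_8$ block. Let $N_\sigma(E)$ be the number of levels of $H_\sigma$ that pass through $E$ as $t$ goes from 0 to $\infty$. The function $N_\sigma(E)$ increases at each level of $H_\sigma$. We denote by $E_n^\sigma(k)$ the energy at which it goes from $n$ to $n+1$.

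For large $t$ and $0\le s\le1$, the operator $A+sR_1-E$ has a positive definite $\Gamma_6$ block. Its $\Gamma_8$ block is negative definite, because $(1-s)U_8+s\,b^\dagger U_8b\le0$. Taking the real part of the scalar product of the eigenvalue equation with $(u,-\Phi)$ shows that its kernel is trivial. Thus $N_\sigma$ is finite, and the determinant in (iv) has no zero at $E$ for any $s$. By continuity from $s=0$, we have $\xi(E)=0$ at large $t$. When $t$ is brought back to zero, $\xi$ changes only at the level crossings, according to (iii). Therefore $\xi=N_+-N_-$, and
\begin{equation}
0\le N_+(E)-N_-(E)\le1 .
\label{count}
\end{equation}

Next we exclude degeneracies. Assume that $V$ is strictly increasing on some interval $J$, as it is in any space charge layer. Let $\psi$ be an eigenfunction of $A$ in the gap.

Suppose $\langle\psi,R_2\psi\rangle=0$. Then $\langle\tilde\phi_s,u\rangle$ and $\langle\tilde\phi_s,y\rangle$ vanish for $s\in J$, and differentiation in $s$ gives $u=y=0$ on $J$. The first of Eqs.~(\ref{Sch}) yields $x=c\,e^{\kappa z}$ there, and the second yields $[E-U_8+\mu(k^2-\kappa^2)]x=0$. As $U_8$ is not constant on $J$, we get $c=0$ and so $\psi\equiv0$. Hence $R_2$ is strictly positive on every eigenspace of $A$ in the gap.

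Suppose instead that $\langle\psi,R_1\psi\rangle=0$ in both bases (\ref{b1}) and (\ref{b2}). Then $v=w=0$ on $J$. The $w$ component of Eq.~(\ref{Sch}) gives $u=0$ on $J$, and again $\psi\equiv0$. Hence $\langle\psi,R_1\psi\rangle>0$ in at least one of the bases.

Let $m_\pm$ be the multiplicities of an energy $E$ for $H_\pm$. For small $s>0$, first-order perturbation theory moves all $m_+$ levels of $A-sR_2$ below $E$, so that $\xi(E-0;A-sR_2,A)=-m_+$. By Eq.~(\ref{CA}), $C$ exceeds $A-sR_2$ by at most a rank-one operator, and $\xi(B,C)=0$ in the gap. Consequently
\begin{equation}
0\le\xi(E-0)\le1-m_+,\qquad \xi(E+0)=\xi(E-0)+m_+-m_- .
\end{equation}
In particular $m_+\le1$. If $m_+=0$, then $\xi(E+0)\ge0$ gives $m_-\le1$. If $m_+=1$, then $\xi(E-0)=0$, and we choose the basis in which $\langle\psi,R_1\psi\rangle>0$. The level of $A+sR_1$ lies above $E$, and $B\ge A+sR_1$. So $\xi(E+0)\ge1$, which forces $m_-=0$. In all cases $m_++m_-\le1$.

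Together with Eq.~(\ref{count}) this proves the first result. {\it For every $k>0$, all levels in the gap are nondegenerate, and they form a consecutive part of the sequence}
\begin{equation}
\boxed{\;E_0^+(k)<E_0^-(k)<E_1^+(k)<E_1^-(k)<\cdots\;}
\label{alt}
\end{equation}
In particular, $0<E_n^--E_n^+<E_{n+1}^+-E_n^+$ whenever these three levels are in the gap. No two branches can cross or touch there.

\section{Resonant broadening}
\label{res}

Let $\mu>0$, and consider energies at which the heavy holes of the semiconductor are the only propagating waves. Their normal quasimomentum is $q=(-E/\mu-k^2)^{1/2}$. Here $n_I=2$ and $n_S=2-(2/\pi)\arctan(q/\kappa)$. With $\kappa=2k$, Eq.~(\ref{main}) becomes
\begin{equation}
0\le\xi(E)\le1+\frac2\pi\arctan\frac q{2k}<2 .
\label{hh}
\end{equation}
By (iv), $\pi\xi$ equals modulo $\pi$ the difference $\delta_--\delta_+$ of the phases of the standing waves $y\propto\sin(qz+\delta_\sigma)$. Its energy derivative is $\pi$ times the difference of the densities of states of the two groups, as defined by Levinson's theorem. So the numbers of $+$ and $-$ states in any interval of such energies differ by less than two, at any $k$ and however broad the resonances are.

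Near $k=0$ the widths themselves can be bounded. At $k=0$ the amplitude $w$ decouples. Let $(u,v)$ be a real normalized bound state whose energy $E_0$ satisfies Eq.~(\ref{cond}) and
\[
\max(E_g,-D_v)<E_0<0 .
\]
Put $\varepsilon=E_0-U_8$ and $W=E_0-U_6$. Equations (\ref{Sch}) reduce to
\begin{equation}
Wu=-av',\qquad (F+\mu v')'=\varepsilon v,\qquad F=au+\nu v' .
\label{k0}
\end{equation}
Let $\chi$ be the heavy hole wave at the same energy. It satisfies $\mu\chi''=\varepsilon\chi$, decays in the insulator, and equals $\sin(qz+\delta)$ for $z>L$, with $q=\sqrt{-E_0/\mu}$.

The resonance is a zero of the determinant that matches decaying and outgoing solutions. This determinant is analytic in $(E,k)$, and at $k=0$ it is a product of two factors. The light-particle factor has a simple zero at $E_0$, its derivative being proportional to the norm of the state. The heavy hole factor is nonzero, because a real solution cannot be purely outgoing. The complex energy is therefore analytic in $\sigma k$, and perturbation theory applies.

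The term of $H_\sigma$ linear in $k$ has the diagonal element $\sigma\alpha k$ and acts on $w$ with the source $(\sqrt3/2)kF$. The energy-normalized continuum function is $\chi/\sqrt{\pi\mu q}$. The golden rule then gives the splitting $\Delta=\mathrm{Re}\,(E_+-E_-)$ and the full width $\Gamma=-2\,\mathrm{Im}\,E_\sigma$:
\begin{equation}
\Delta=2\alpha k+O(k^3),\qquad
\Gamma=\frac{3M^2}{2\mu q}\,k^2+O(k^3),
\label{GR}
\end{equation}
where
\[
\alpha=a\int uv\,dz=\int Fv\,dz,\qquad M=\int F\chi\,dz .
\]

The coefficient $\alpha$ is positive. Indeed, Eq.~(\ref{k0}) and an integration by parts give
\begin{equation}
\alpha=\frac{a^2}{2}\int v^2\,d(1/W).
\end{equation}
The function $1/W$ jumps from a negative to a positive value at $z=0$ and is nondecreasing for $z>0$. Moreover $v(0)\ne0$, because $v$ is a single exponential in the insulator.

The integral $M$ has an oscillating integrand, and one might expect it to vanish for a suitable well. We now show that this cannot happen. For real $t$ put $X=v+t\chi$, so that $(F+\mu X')'=\varepsilon X$. Let $g$ be any primitive of $X$. Direct differentiation gives
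\begin{equation}
d\bigl[\,2g(F+\mu X')-\mu X^2-\varepsilon g^2\,\bigr]=2FX\,dz+g^2\,dU_8 .
\label{diff}
\end{equation}
As $z\to-\infty$, $g$ tends to a constant $g_-$, and the bracket tends to $-\varepsilon_Ig_-^2$ with $\varepsilon_I=E_0+D_v>0$. As $z\to+\infty$, we have $g=g_+-(t/q)\cos(qz+\delta)+o(1)$ and $\varepsilon=-\mu q^2$. The oscillating terms cancel, and the bracket tends to $\mu q^2g_+^2-\mu t^2$. Integrating Eq.~(\ref{diff}) and completing the square in $t$, we obtain
\begin{equation}
\frac{M^2}{\mu}-2\alpha=\mu\Bigl(t+\frac M\mu\Bigr)^2+\int g^2\,dU_8-\mu q^2g_+^2-\varepsilon_Ig_-^2 .
\label{id}
\end{equation}

Both $t$ and the constant in $g$ are at our disposal. The difference $g_+-g_-$ has the form $I_v+tI_\chi$, where $I_v$ and $I_\chi$ do not depend on $t$. The same integration applied to $X=\chi$ alone, with $F=0$ and $g_-=0$, gives
\[
\mu q^2I_\chi^2=\mu+\int g^2\,dU_8>0 .
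\]
Thus $I_\chi\ne0$, and we may choose $t$ and the constant so that $g_+=g_-=0$. The right side of Eq.~(\ref{id}) is then nonnegative, so $M^2\ge2\mu\alpha$. Substitution in Eq.~(\ref{GR}) proves the second result. {\it For every such resonant doublet, in every monotonic well,}
\begin{equation}
\boxed{\;\lim_{k\to0}\frac{\Gamma}{k\,\Delta}\ \ge\ \frac{3}{2q},\qquad \Delta>0\ \text{ for small }k>0.\;}
\label{width}
\end{equation}

For flat bands, $V\equiv0$, the measure $dU_8$ is concentrated at $z=0$. Choosing $t=-M/\mu$ and $g(0)=0$ makes the right side of Eq.~(\ref{id}) nonpositive. The two inequalities together give $M^2=2\mu\alpha$, that is,
\begin{equation}
\Gamma=\frac{3\alpha k^2}{q}+O(k^3)\qquad(V\equiv0).
\label{flat}
\end{equation}
Such a state exists whenever $D_v>|E_g|$ and $(\mu+\nu)|E_g|<a^2$. Continuity of $v$ and $F+\mu v'$ requires
\[
(E_0+D_v)\Bigl(\frac{a^2}{D_c-E_0}+\mu+\nu\Bigr)=-E_0\Bigl(\frac{a^2}{E_0-E_g}-\mu-\nu\Bigr).
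\]
As $E_0$ goes from $E_g$ to 0, the right side runs from $+\infty$ to 0, while the left side stays positive and finite. The solution is the Dirac point of the Volkov-Pankratov state \cite{VP}, and $\alpha/\hbar$ is its velocity. The constant in Eq.~(\ref{width}) is therefore the best possible.

\section{Discussion}
\label{disc}

The three sets of branches reported in Ref.~\cite{M} are the first three initial segments of the sequence (\ref{alt}). There they were reproduced with fitted band offsets and a specific potential. Equation (\ref{count}) shows that no other order is possible in this model. For any doping profile and any screening charge that leave the well monotonic, $1^+$ cannot descend through a given energy in the gap before $0^-$ does. The order of the branches consequently says nothing about $D_c$, $D_v$ or the shape of the well. That information is contained only in their positions.

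The same work noted that resonant levels are sharp at $k=0$. Equation (\ref{width}) shows that they always broaden at order $k^2$, and that no shaping of a monotonic well can remove this term. For $\gamma_1=2$, $\gamma=0$ and $E_0=-50$~meV one has $q\approx8\times10^6$~cm$^{-1}$, and the leading-order bound is $\Gamma/\Delta\gtrsim k/(5.4\times10^6~\mathrm{cm}^{-1})$. Equation (\ref{flat}) expresses the weak small-$k$ hybridization discussed in Ref.~\cite{KGK} through the Dirac velocity and the hole quasimomentum alone. Note also that in a resonant doublet near $k=0$ the $+$ state is the upper one. The sequence (\ref{alt}) is not asserted for the positions of resonances.

Inequality (\ref{main}) also applies when only conduction electrons of the semiconductor propagate, with normal quasimomentum $q_e$. For $\kappa=k/2$ it bounds the reflection phases in $u\propto\sin(q_ez+\delta_\sigma)$, defined modulo $\pi$:
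\begin{equation}
0\le\delta_+-\delta_-\le2\arctan\frac{k}{2q_e}.
\end{equation}
This bound is sharp. For $V\equiv0$, $\mu=\nu=0$ and $D_v\to\infty$, the boundary condition becomes $v(0)=0$. It gives $\cot\delta_\sigma=-\sigma k/2q_e$, which is the upper limit.

The counting rule (\ref{count}) survives a finite distance $\Delta_0>0$ to the split-off band, at least for $\mu=\nu=0$. In the eight-band model there is a fourth component, with edge $U_8-\Delta_0$, coupled to $u$ by $(a/\sqrt2)(\partial-\sigma k)$. Use the basis (\ref{b1}) and $T=\mathrm{diag}(1,b,1,b_k^\dagger)$, where $b_k$ is $b$ with $\kappa=k$. This $T$ again intertwines the kinetic terms. Every entry of $Tb^\dagger$ is either 1 or a product of $b^\dagger$ and $b_k^\dagger$, and such factors lower a nondecreasing potential. Hence $C$ again exceeds $A$ by at most a rank-one operator. The proofs of Eq.~(\ref{trace}) and of $\xi=N_+-N_-$ carry over, and so $N_+-N_-\le1$.

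For the lower bound, eliminate the three valence components. Then $N_\sigma$ is the number of negative eigenvalues of the form
\[
Q_\sigma[u]=\int\Bigl[\frac{a^2|\mathbf d_\sigma u|^2}{\varepsilon}+\frac{a^2|u'-\sigma ku|^2}{2(\varepsilon+\Delta_0)}-(E-U_6)|u|^2\Bigr]dz,\qquad \varepsilon=E-U_8>0 .
\]
Integration by parts gives
\[
Q_--Q_+=ka^2\int|u|^2\,d\,\frac{\Delta_0}{\varepsilon(\varepsilon+\Delta_0)}\ge0,
\]
and therefore $N_+\ge N_-$.

The results have definite limits. The operator $T$ relies on isotropy and on equal kinetic parameters in the two media, so cubic warping, bulk inversion asymmetry and a magnetic field are not covered. The upper bound in Eq.~(\ref{main}) uses the abruptness of the step in $U_6$. For a graded interface, such as that of Ref.~\cite{LG}, we have proved only the lower bound. Finally, Eq.~(\ref{width}) concerns the leading order in $k$. At finite $k$ the only restriction obtained for resonant states is Eq.~(\ref{hh}).

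\section{Conclusion}
\label{concl}

In the isotropic Kane model the two spin groups of surface states are related by an explicit unitary transformation, up to a positive operator determined by the gradient of the band edges. For every monotonic space charge layer at an abrupt interface, and for any heavy hole mass, the bound branches are nondegenerate and alternate in spin. The order seen in tunnelling experiments is thus an exact property of the model.

For states in resonance with the heavy hole band, spin-orbit splitting enforces broadening. To leading order in $k$ the width is at least $3k/2q$ times the splitting, and the Dirac state of an interface with flat bands attains this minimum.

\begin{thebibliography}{99}
\bibitem{DK} M. I. Dyakonov and A. V. Khaetskii, JETP Lett. {\bf 33}, 110 (1981).
\bibitem{VP} B. A. Volkov and O. A. Pankratov, JETP Lett. {\bf 42}, 178 (1985).
\bibitem{BR} Yu. A. Bychkov and E. I. Rashba, J. Phys. C {\bf 17}, 6039 (1984).
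\bibitem{M} G. M. Minkov, A. V. Germanenko, V. A. Larionova, and O. E. Rut, arXiv:cond-mat/9601093; Phys. Rev. B {\bf 54}, 1841 (1996). Equation numbers refer to the preprint.
\bibitem{S} P. Sobkowicz, Semicond. Sci. Technol. {\bf 5}, 183 (1990).
\bibitem{LG} V. A. Larionova and A. V. Germanenko, arXiv:cond-mat/9612243.
\bibitem{G03} A. V. Germanenko, G. M. Minkov, V. A. Larionova, and O. E. Rut, Proc. SPIE {\bf 5023} (2003), doi:10.1117/12.514613.
\bibitem{Rad} V. F. Radantsev {\it et al.}, arXiv:cond-mat/0005498.
\bibitem{KMH} M. Kharitonov, J.-B. Mayer, and E. M. Hankiewicz, arXiv:1701.01553.
\bibitem{Kib} O. V. Kibis, O. Kyriienko, and I. A. Shelykh, arXiv:1904.07653.
\bibitem{GK} V. N. Golovach and A. Khaetskii, arXiv:2605.23000.
\bibitem{Kri} S. S. Krishtopenko {\it et al.}, arXiv:1812.02823.
\bibitem{KGK} A. Khaetskii, V. Golovach, and A. Kiefer, arXiv:2107.04704.
\bibitem{TFK} J. C. Y. Teo, L. Fu, and C. L. Kane, Phys. Rev. B {\bf 78}, 045426 (2008).
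\bibitem{Cl} J. F. Claerbout, {\it Earth Soundings Analysis: Processing versus Inversion} (Blackwell, 1992), section ``Robinson's energy-delay theorem''.
\bibitem{NPS} L. M. Nieto, A. A. Pecheritsin, and B. F. Samsonov, arXiv:quant-ph/0307152.
\bibitem{Iw} N. Iwahara, arXiv:2610.38190.
\bibitem{Pal} K. J. Palmer, J. Differential Equations {\bf 55}, 225 (1984).
\bibitem{Y} D. R. Yafaev, {\it Mathematical Scattering Theory: General Theory} (American Mathematical Society, Providence, 1992).
\end{thebibliography}

\end{document}
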